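\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^2}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title[An exotic rational surface from a cyclic quotient]
{A SYMPLECTIC $4$-MANIFOLD WITH $b_2^+=1$ AND $c_1^2=2$\\
 FROM A CYCLIC QUOTIENT}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of J.~Park's theorem that $\CP\sharp 7\CPb$ has an
exotic smooth structure carrying a symplectic form. We divide the square of
a genus two surface by $\Z_4$, reglue a fundamental domain along one
hypersurface, and resolve three singular points. The proof uses no rational
blow-down, no symplectic sum and no minimality theorem.
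\end{abstract}

\maketitle

\section{Introduction}

A basic question about a closed simply connected topological $4$-manifold is
how many smooth structures it carries, and the question gets harder as the
second Betti number gets smaller. For $\CP\sharp n\CPb$ the first exotic
structures were found on complex surfaces, by S.~Donaldson for $n=9$
(\cite{d}) and by D.~Kotschick for $n=8$ (\cite{k}). J.~Park reached $n=7$ by
rationally blowing down a chain of six spheres, which he built from singular
fibers of an elliptic fibration (\cite{p}).

Many other proofs of Park's theorem have appeared since. The shortest ones
known to us are those of Akhmedov--Baykur--Park (\cite[\S 3.2]{abp}),
Baldridge--Kirk (\cite[Theorem 8]{bk}) and Baykur--Stipsicz--Szab\'o
(\cite[\S 2]{bss}). They share one plan. Two genus two surfaces of square
zero are made by smoothing double points and blowing up six times, with the
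help of Luttinger surgeries or of braided tori. The ambient manifolds are
joined by Gompf's symplectic sum (\cite{g}), and the fundamental group is
computed from the two complements and the gluing map. The sum is then shown
to be exotic by Usher's minimality theorem (\cite{u}), or by a gluing formula
for Seiberg-Witten invariants.

In this paper we prove the theorem by a different and more direct
construction.

\begin{theorem}[J.~Park]
\label{thm-main}
Some closed simply connected symplectic $4$-manifold with $b_2^+=1$ and
$c_1^2=2$ has the homeomorphism type of $\CP\sharp 7\CPb$ without having its
diffeomorphism type.
\end{theorem}

Let $P$ be a torus with one boundary component. Our example has a single
piece, a $P$-bundle over $P$, whose vertical boundary is glued to its
horizontal boundary. The result is a symplectic orbifold with three singular
points, and we take its resolution. The gluing makes the fundamental group
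abelian, and the monodromy of the bundle then kills it. The seven exceptional
spheres determine the intersection form, and the sign of $K\cdot[\omega]$ is
read off from one immersed surface. The only deep results used are Freedman's
classification and Taubes' theorem on the canonical class. The one step
absent from the proofs above is the resolution, which we justify in a
paragraph (Lemma~\ref{lem-res}).

Several ingredients come from earlier work. Replacing products of punctured
tori in a product of genus two surfaces by twisted bundles is, in effect, how
A.~Akhmedov (\cite{a}) and Fintushel--Park--Stern (\cite{fps}) obtain their
cohomology $S^2\times S^2$'s. R.~\.I.~Baykur describes the latter manifolds in
this way in \cite{b2}, following the face gluings of A.~Edmonds (\cite{e}).
Our regluing amounts to two Luttinger surgeries (\cite{adk}), although we do
not need this fact, and the same monodromy is used to kill loops in
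\cite{abp}. Before regluing, our orbifold is one of the mixed quasi-\'etale
quotients studied by Frapporti and Pignatelli (\cite{fp}). Detecting an exotic
structure by the inequality $K\cdot[\omega]>0$ is Park's method, and a surface
of higher genus is used for a similar purpose in \cite{b1}. What we have not
seen elsewhere is the combination of the regluing with the $\Z_4$-quotient,
and the proof of simple connectivity which it allows.

\section{Preliminaries}
\label{sec-2}

In this section we state the results to be quoted and prove two standard
lemmas. We identify $H_2$ with $H^2$ by Poincar\'e duality, and we write
$K=-c_1$ for the canonical class of a symplectic $4$-manifold, so that
$K^2=2e+3\sigma$.

\begin{theorem}[\cite{f}]
\label{thm-freedman}
Two closed, oriented, simply connected smooth $4$-manifolds with isomorphic
intersection forms are homeomorphic.
\end{theorem}

Next let $(X,\omega)$ be a closed simply connected symplectic $4$-manifold
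with $b_2^+=1$. The classes of positive square in $H^2(X;\R)$ form two cones.
By the Cauchy--Schwarz inequality, two such classes lie in the same cone if
and only if their product is positive. This is the {\em light cone lemma}.
For a metric $g$, let $\omega_g$ be the self-dual harmonic form of square one
whose class lies in the cone of $[\omega]$.

Given a $Spin^c$-structure with determinant line bundle $L$ and a self-dual
$2$-form $h$, the Seiberg-Witten equations read
\[ D_A\Psi=0,\qquad F_A^+=q(\Psi)+ih, \]
where $q$ is the usual quadratic map (see \cite{m}). A solution with $\Psi=0$
exists only if the number $\int_X(2\pi c_1(L)+h)\wedge\omega_g$ is zero. All
pairs $(g,h)$ for which this number is negative give the same invariant
$SW_X^-(L)$, and this invariant vanishes if the equations have no solution
for one such pair.

\begin{theorem}[Taubes \cite{t1}, \cite{t2}; see also \cite{ll}]
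\label{thm-taubes}
For $(X,\omega)$ as above, the canonical $Spin^c$-structure, which has
$c_1(L)=-K$, satisfies $SW_X^-(L)=\pm1$.
\end{theorem}

\begin{lemma}
\label{lem-psc}
If in addition $K^2>0$ and $K\cdot[\omega]>0$, then $X$ is not diffeomorphic
to $\CP\sharp n\CPb$ for any $n$.
\end{lemma}

{\em Proof} : A connected sum of $4$-manifolds of positive scalar curvature
again has such a metric (\cite{gl}). So if $X$ were diffeomorphic to
$\CP\sharp n\CPb$, it would have a metric $g$ of positive scalar curvature.
Take $c_1(L)=-K$ and $h=0$. The light cone lemma gives $K\cdot[\omega_g]>0$.
Hence the pair $(g,0)$ computes $SW_X^-(L)$, and there is no solution with
$\Psi=0$. By the Weitzenb\"ock formula there is no solution with $\Psi\neq0$
either (\cite{w}). Thus $SW_X^-(L)=0$, contrary to
Theorem~\ref{thm-taubes}. $\ \ \ \Box$ \\

An {\em $A_n$-point} of a symplectic $4$-orbifold is a point with a
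neighborhood symplectomorphic to $B/\Gamma$, where $B\subset\C^2$ is a ball
about the origin with its standard form $\omega_0$, and
$\Gamma\subset SU(2)$ is cyclic of order $n+1$. The minimal resolution
$U\to B/\Gamma$ replaces the singular point by a chain of $n$ spheres of
square $-2$. The next lemma is a special case of \cite[Theorem 3.3]{cfm}.

\begin{lemma}
\label{lem-res}
The manifold $U$ has a symplectic form which agrees with $\omega_0$ outside
any prescribed neighborhood of the exceptional spheres.
\end{lemma}

{\em Proof} : Let $t=|z|^2$, and take $\delta>0$ so small that
$\{t\leq3\delta\}$ lies in the prescribed neighborhood. Choose a smooth convex
function $k(t)$ which is constant near $0$ and has $k'=1$ for $t\geq\delta$.
Then $\omega_1=\frac i2\partial\bar\partial k(t)$ is a semipositive
$(1,1)$-form. It vanishes near the origin, so it lifts smoothly to $U$, and it
equals $\omega_0$ for $t\geq\delta$. Since $U$ is open in a smooth
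quasi-projective surface, it has a K\"ahler form $\Omega$. This form is exact
on $\{t>\delta\}$, because $H^2(S^3/\Gamma;\R)=0$. Cutting off a primitive, we
get a closed form $\Omega'$ which equals $\Omega$ for $t\leq2\delta$ and
vanishes for $t\geq3\delta$. For $\varepsilon>0$ the form
$\omega_1+\varepsilon\Omega'$ is K\"ahler on $\{t\leq2\delta\}$. For small
$\varepsilon$ it is also nondegenerate on the compact set
$\{2\delta\leq t\leq3\delta\}$, where $\omega_1=\omega_0$. $\ \ \ \Box$

\section{The Main Construction}
\label{sec-3}

In this section we build a simply connected symplectic orbifold $Y$ and show
that its resolution proves Theorem~\ref{thm-main}.

Give the one-holed torus $P$ an area form which equals $d\theta\wedge dr$ on a
collar $\R/\Z\times[0,1)$ of $\partial P$. Join two copies of $P$ along their
boundaries by $\theta\mapsto-\theta$. This gives a closed surface
$\Sigma=P\cup\tau P$ of genus two, with an area-preserving involution $\tau$
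which exchanges the two copies. Near $\partial P$ we have
$\tau(\theta,r)=(-\theta,-r)$, so $\tau$ has exactly two fixed points
$p,p'\in\partial P$. The map
\[ \rho(x,y)=(\tau y,\,x) \]
has order four and preserves the product symplectic form on
$\Sigma\times\Sigma$. Put
\[ Y_0=(\Sigma\times\Sigma)/\langle\rho\rangle . \]
Since $\rho$ cyclically permutes $P\times P$, $\tau P\times P$,
$\tau P\times\tau P$ and $P\times\tau P$, the interior of $P\times P$ embeds
in $Y_0$. Its complement is the image $D$ of $\partial(P\times P)$.

\begin{lemma}
\label{lem-Y0}
$(i)$ The singular set of $Y_0$ consists of two $A_3$-points and one
$A_1$-point, all lying in $D$. \\
$(ii)$ The group $\pi_1(D)$ is abelian and is generated by loops in
$P\times\{p\}$. Moreover $e(D)=2$.
\end{lemma}

{\em Proof} : (i) A point with nontrivial stabilizer is fixed by
$\rho^2=\tau\times\tau$, so it is one of the four points of $\{p,p'\}^2$. Near
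$p$ and near $p'$, a translate of $\theta+ir$ is a Darboux coordinate in which
$\tau=-1$. At $(p,p)$ and at $(p',p')$ the map $\rho$ is therefore
$(z,w)\mapsto(-w,z)$, an element of order four in $SU(2)$. The other two
points are exchanged by $\rho$ and have stabilizer $\{\pm1\}$.

(ii) The map $\rho$ carries the face $P\times\partial P$ onto the face
$\partial P\times P$, so $D$ is the image of $P\times\partial P$. If
$x\in\mathrm{int}\,P$ and $y\in\partial P$, then the orbit
\[ (x,y),\quad(\tau y,x),\quad(\tau x,\tau y),\quad(y,\tau x) \]
meets $P\times\partial P$ only in $(x,y)$. On the remaining torus
$T=\partial P\times\partial P$, the map $\rho$ is the quarter turn
$(\theta_1,\theta_2)\mapsto(-\theta_2,\theta_1)$ of $\R^2/\Z^2$, whose
quotient is a $2$-sphere. Hence $D$ is obtained by attaching
$P\times\partial P$ to $S^2$ along its boundary $T$. It follows that
$e(D)=2$, and van Kampen's theorem gives
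\[ \pi_1(D)=\pi_1(P\times\partial P)/\langle\!\langle\pi_1(T)\rangle\!\rangle
          =\pi_1(P)/\langle\!\langle\partial P\rangle\!\rangle=\Z^2.
   \ \ \ \Box \]

Now we modify $Y_0$ away from $D$. Let $\varphi:P\to P$ be the product of the
Dehn twists about two interior curves which meet once. We take each twist to
be a shear of an annulus, so that $\varphi$ preserves area and is the identity
near $\partial P$. On $H_1(P;\Z)$ we have
\[ \varphi_*=\begin{pmatrix}1&1\\0&1\end{pmatrix}
             \begin{pmatrix}1&0\\-1&1\end{pmatrix}
            =\begin{pmatrix}0&1\\-1&1\end{pmatrix},
   \qquad \det(\varphi_*-1)=1 . \]
Choose a nonseparating simple closed curve $c\subset\mathrm{int}\,P$. Cut
$P\times P$ along $P\times c$ and reglue by $\varphi\times\mathrm{id}$. The
result $W$ is a bundle over the second factor, with fiber $P$ and monodromy
$\varphi$ across $c$. The transition map $\varphi\times\mathrm{id}$ over an
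annulus around $c$ preserves the product form, so $W$ is symplectic. Nothing
has changed outside the compact set $\mathrm{supp}(\varphi)\times c$, which
lies in the interior of $P\times P$. We may therefore replace $P\times P$ by
$W$ inside $Y_0$. This gives a closed symplectic orbifold
\[ Y=W\cup_{\partial W}D \]
which coincides with $Y_0$ in a neighborhood of $D$.

\begin{proposition}
\label{pro-Y}
The space $Y$ is simply connected, and $e(Y)=3$.
\end{proposition}

{\em Proof} : The boundary $\partial W$ is connected. It contains the fiber
$P\times\{p\}$ and the section $\{p\}\times P$, whose loops generate
$\pi_1(W)$. So $\pi_1(\partial W)\to\pi_1(W)$ is onto, and by van Kampen's
theorem $\pi_1(D)\to\pi_1(Y)$ is onto. Lemma~\ref{lem-Y0} now shows that
$\pi_1(Y)$ is abelian and is a quotient of $H_1(P\times\{p\};\Z)$.

Carrying the fiber around a loop in the base which crosses $c$ once, we see
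that every class $a$ in the fiber is homologous in $W$ to $\varphi_*a$. Thus
$\pi_1(Y)$ is a quotient of the cokernel of $\varphi_*-1$, which is zero.

Finally, $e(Y)=e(W)-e(\partial W)+e(D)=1-0+2=3$. $\ \ \ \Box$

\begin{theorem}
\label{thm-main1}
The minimal resolution $X$ of $Y$ is a closed simply connected symplectic
$4$-manifold with $b_2^+=1$ and $c_1^2=2$. It is homeomorphic to
$\CP\sharp 7\CPb$, and the two are not diffeomorphic.
\end{theorem}

{\em Proof} : {\em Construction} - Fix $y_0\in\partial P$ different from $p$
and $p'$. The surface $\Sigma\times\{y_0\}$ contains no point with nontrivial
stabilizer. Its image in $Y_0$ lies in $D$, because $P\times\{y_0\}$ and
$\rho^2(\tau P\times\{y_0\})$ are contained in $P\times\partial P$. So we may
regard this image as a compact subset of the smooth part of $Y$. Apply
Lemma~\ref{lem-res} to the three singular points of $Y$, in neighborhoods
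disjoint from this subset. We obtain a closed symplectic manifold
$(X,\omega)$ containing $3+3+1=7$ exceptional spheres, together with a map
\[ f:\Sigma\to X,\qquad f(x)=[x,y_0], \]
whose image misses these spheres.

{\em Properties of $X$} - The space $Y$ is recovered from $X$ by collapsing
three disjoint chains of spheres to points. These chains are simply connected,
so Proposition~\ref{pro-Y} gives $\pi_1(X)=1$ and $e(X)=3+7=10$. Hence
$b_2(X)=8$. The seven spheres span a negative definite subspace of dimension
seven, while $[\omega]^2>0$. Therefore
\[ b_2^+=1,\qquad b_2^-=7,\qquad \sigma=-6,\qquad K^2=2e+3\sigma=2 . \]
The intersection form is odd, since its signature is not divisible by $8$.
Being indefinite and unimodular, it is
$\langle1\rangle\oplus7\langle-1\rangle$. By Theorem~\ref{thm-freedman}, $X$
is homeomorphic to $\CP\sharp 7\CPb$. In view of Lemma~\ref{lem-psc}, the
proof is complete once we know that $K\cdot[\omega]>0$.

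{\em Proof of $K\cdot[\omega]>0$} - Let $S=f_*[\Sigma]$. Neither the regluing
nor the resolution affects a neighborhood of $f(\Sigma)$. So $f$ extends to a
local symplectomorphism from a neighborhood of $\Sigma\times\{y_0\}$ in
$\Sigma\times\Sigma$ to $X$. In particular $f^*\omega$ is the area form of
$\Sigma$, and $f^*TX\cong T\Sigma\oplus\C$ as symplectic vector bundles. This
gives
\[ S\cdot[\omega]>0,\qquad K\cdot S=-e(\Sigma)=2 . \]
The class $S$ is thus nonzero, and it is orthogonal to the seven spheres.
Their orthogonal complement is a positive definite line, so $S^2>0$. Now $K$,
$S$ and $[\omega]$ all have positive square. By the light cone lemma they lie
in the same cone, and hence $K\cdot[\omega]>0$. $\ \ \ \Box$ \\

{\em Remark 1.} If $P$ is replaced by a disk and the regluing is omitted, then
$Y_0$ becomes $(\mathbf{CP}^1\times\mathbf{CP}^1)/\Z_4$. It has the same three
singular points, and its resolution is the standard $\CP\sharp 7\CPb$. In that
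case $K\cdot S=-2$. Adding a handle to the disk reverses this sign, and the
regluing removes the fundamental group which the handle creates. \\

{\em Remark 2.} We do not claim that the diffeomorphism type of $X$ is new. It
may well agree with one of the manifolds of \cite{p}, \cite{abp}, \cite{bk}
or \cite{bss}.

\section{Symplectic $4$-Manifolds with $b_2^+=1$ and $c_1^2=1$}
\label{sec-4}

Since minimality played no role above, the corresponding result of \cite{p}
for $c_1^2=1$ needs no second construction.

\begin{theorem}
\label{thm-main2}
The blow-up $X'=X\sharp\CPb$ is a simply connected symplectic $4$-manifold
with $b_2^+=1$ and $c_1^2=1$. It is homeomorphic to $\CP\sharp 8\CPb$, and the
two are not diffeomorphic.
\end{theorem}

{\em Proof} : Blow up $X$ symplectically in a small ball disjoint from
$f(\Sigma)$, and let $\omega'$ and $K'$ be the new symplectic form and
canonical class. The homeomorphism type follows from
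Theorem~\ref{thm-main1}, and $K'^2=1$. A neighborhood of $f(\Sigma)$ is
unchanged, so we still have $S^2>0$, $S\cdot[\omega']>0$ and $K'\cdot S=2$.
The light cone lemma gives $K'\cdot[\omega']>0$, and Lemma~\ref{lem-psc}
applies. $\ \ \ \Box$

\end{document}
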